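# Reconstructing Locally Contractible Shapes from Point Clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persistent homology recovers the Betti numbers of a sampled shape under weak hypotheses. A single complex with the homotopy type of the shape has so far required much more: positive reach or μ-reach, a curvature bound, or a related form of convexity. We show that local contractibility suffices. Given the distances between $n$ points near a compact space $X$ of intrinsic dimension at most $m$, our algorithm builds a simplicial complex of dimension at most $m+2$ and of linear size, which is homotopy equivalent to $X$ through maps and homotopies that move points little. It runs in time $c\,n^2$, where $c$ depends on the packing and contractibility parameters of $X$, but not on its diameter or on the ambient dimension. In $\mathbb R^d$ with $d\ge 2m+5$, the complex is embedded. The hypothesis cannot be weakened: a compact subset of $\mathbb R^d$ has arbitrarily accurate reconstructions of this kind only if it is locally contractible.

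## 1 Introduction

Shape reconstruction asks for a simplicial complex that resembles an unknown space $X$, both geometrically and topologically, when only a finite sample of $X$ is known. For smooth submanifolds of $\mathbb R^d$, one can use a union of balls [20] or a Delaunay-based complex [5]. Offsets, Čech complexes and Rips complexes still have the right homotopy type for sets of positive μ-reach and related classes [2, 7, 13]. In metric spaces, Latschev's theorem [17] has been extended to spaces of curvature bounded above [16] and, recently, to spaces with *centers* [15]. In each case, a form of convexity forces a standard complex to be correct at some scale.

Without such a hypothesis, standard complexes may carry spurious topology at every small scale. Chazal and Oudot [8] showed that, when $X$ has positive weak feature size, the homology of its small offsets can nevertheless be read from a nested *pair* of Rips complexes. For smooth $m$-manifolds this takes time $c(m)n^5$. They left open the construction of one embedded complex close to $X$ in topology and geometry. As a first step they proposed to obtain one complex with the right homology, perhaps by sealing cycles as in [11]. Selecting such a complex between two given ones is NP-hard in general [1].

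We solve this problem for locally contractible shapes. Suppose for instance that, below some scale $r$, a set of diameter $R$ in $X$ contains at most $A(R/s)^m$ points that are $s$ apart, and that each set of diameter $s$ contracts inside a set of diameter $\lambda s$. There is an integer $\tau=\tau(A,m)$ such that any $n$-point sample at Hausdorff distance at most $\varepsilon\le r\lambda^{-\tau}$ from $X$ yields, in time $c(A,m,\lambda)\,n^2$, a complex of linear size that is homotopy equivalent to $X$ with geometric error at most $\lambda^\tau\varepsilon$. The constant $\lambda$ is arbitrary, so this class of shapes is invariant under bi-Lipschitz changes of metric. It includes shapes of zero weak feature size on which the algorithm of [8] returns wrong Betti numbers. Theorems 5.1 and 5.2 allow any modulus of contractibility. They therefore cover every locally contractible compact subset of $\mathbb R^d$, and these are exactly the sets that can be reconstructed to arbitrary accuracy (Corollary 5.4). To our knowledge, no earlier algorithm reconstructs this class.

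The result concerns what is possible, and we make no claim of practicality. The algorithm contains exhaustive searches on inputs of bounded size, so the constant $c$ is finite but we have no formula for it. Also, positive weak feature size alone does not imply our hypothesis.

The construction starts from a neighbourhood graph and seals its local cycles, one dimension at a time. This process does not stop by itself, because redundant seals create new cycles in the next dimension. To stop it we need a *basis* of the top-dimensional cycles that is local. We obtain one after adding some spheres, by an algebraic recursion that does a bounded amount of work per landmark.

The topological background is classical. Petersen [22] proved that close finite-dimensional spaces with a common modulus of contractibility are homotopy equivalent. West [27] proved that compact ANRs have finite homotopy type. Neither theorem builds a complex from a sample. Our overall scheme is Wall's [26]. The vanishing of its obstruction under metric control is known from the work of Quinn, Chapman, and Ranicki and Yamasaki [6, 23, 24], and the use of an extra Laurent variable goes back to [4, 21]. Our contribution is a local, algorithmic form of this theory, which needs only finitely many scales of $X$ and gives bounds independent of its diameter.

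Section 2 introduces the sampling conditions and the complexes. Section 3 establishes their structural properties, and Section 4 treats the top-dimensional cycles. The algorithm and its analysis appear in Section 5.

## 2 Sampling conditions and labelled complexes

**Sampling conditions.** Let $X$ be a compact subset and $W$ a finite subset of a metric space, at Hausdorff distance at most $\varepsilon$. We write $|xy|$ for the distance. Only distances between points of $W$ are known. We are given integers $A,m\ge1$ and *scales*
$$\varepsilon=\varepsilon_0<\varepsilon_1<\dots<\varepsilon_\tau,\qquad \varepsilon_{i+1}\ge2\varepsilon_i,$$
subject to two conditions.

- **(P)** If $\varepsilon\le s\le R\le\varepsilon_\tau$, a subset of $X$ of diameter at most $R$ whose points are at least $s$ apart has at most $A(R/s)^m$ points.
- **(C)** If $i<\tau$, every subset of $X$ of diameter at most $\varepsilon_i$ lies in a subset of $X$ of diameter at most $\varepsilon_{i+1}$, and the inclusion is null-homotopic.

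Nothing is assumed at scales below $\varepsilon$.

Throughout, $O(1)$ denotes a non-negative integer that can be computed from $A$ and $m$ by following the proofs. A length is *small* if it is at most $\varepsilon_{O(1)}$, and two points are *near* if their distance is small. A sum of $O(1)$ small lengths is small. Statements are asserted only when the lengths involved do not exceed $\varepsilon_\tau$. Only indices of size $O(1)$ are needed for the final theorems, and $\tau=\tau(A,m)$ is chosen larger than all of them.

**Landmarks.** Let $L$ be a maximal subset of $W$ whose points are more than $4\varepsilon$ apart. Every point of $X$ is within $5\varepsilon$ of $L$. Moving landmarks to $X$ shows that (P) holds for $L$ when $s\ge4\varepsilon$, with $A_0=4^mA$ in place of $A$. The next lemma follows the argument of Le Donne and Rajala [18].

**Lemma 2.1.** *There is a constant $T=T(A,m)$ such that, for $s\ge4\varepsilon$, one can partition $L$ into clusters of diameter at most $Ts$, coloured $0,\dots,m$, so that distinct clusters of the same colour are more than $s$ apart.*

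*Proof.* Let $B$ be a large multiple of $3$, and put $R=Bs$. Let $P_0$ be a maximal subset of $L$ whose points are more than $s$ apart. Let $Q$ be a maximal subset of $P_0$ whose points are more than $R$ apart, and order $Q$.

Given $P_a\subseteq P_0$, let $n_a$ be the largest number of its points within $2R$ of a point of $Q$. For $q\in Q$, cut the shell $\{R<|qx|\le2R\}$ into $B/3$ shells of width $3s$. Choose one, say $\{r_q<|qx|\le r_q+3s\}$, with at most $3n_a/B$ points of $P_a$. Let $P_{a+1}$ consist of the points of $P_a$ in the chosen shells. Give every other point $x\in P_a$ colour $a$, and assign it to the first $q$ with $|qx|\le r_q$. If $x$ is assigned to $q$ and $y$ to a later centre, then $|qy|>r_q+3s$, so $|xy|>3s$.

At most $8^mA_0$ points of $Q$ lie within $4R$ of a given one. Hence
$$n_{a+1}\le (3\cdot8^mA_0/B)\,n_a,\qquad n_0\le A_0(4B)^m .$$
For $B$ large we get $n_{m+1}<1$, so $P_{m+1}$ is empty. Finally, put each landmark in the cluster of a point of $P_0$ within distance $s$, and take $T=4B+2$. ∎

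**Labelled complexes.** A *labelled complex* is a finite simplicial complex $K$ whose vertices carry labels in $L$. The landmarks are among its vertices, and are labelled by themselves. The *labels* of a subset of $K$, of a chain, or of a map into $K$ are those of the smallest subcomplex supporting it. Its *size* is the diameter of this set of labels. In $X$, size means diameter. All our labelled complexes have small simplices and dimension at most $m+2$. Chains have integer coefficients.

For $p\in L$, let $K[p,i]$ be the subcomplex spanned by the vertices whose labels are within $\varepsilon_i$ of $p$. We call $K$ *locally $j$-connected* if, for all $p$, $i$ and $0\le q\le j$, every map $S^q\to K[p,i]$ is null-homotopic in $K[p,i+O(1)]$. Extending over a cone cell by cell then shows that
$$\text{the $j$-skeleton of $K[p,i]$ is null-homotopic in $K[p,i+O(1)]$.}\tag{1}$$
In particular, its reduced cycles bound there.

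We call $K$ an *$\eta$-faithful reconstruction* of $X$ if there are maps $g:X\to K$ and $h:K\to X$ such that:

- each label of $g(x)$ is within $\eta$ of $x$, and each label of $y$ is within $\eta$ of $h(y)$;
- $hg$ and $gh$ are homotopic to the identity maps, by homotopies whose tracks have size at most $\eta$.

**Seals.** Let $\Sigma$ be a triangulated $j$-sphere with ordered vertices, $j\ge1$, and let $\varphi:\Sigma\to K[p,t]$ be simplicial, with $t=O(1)$. To *seal* $\varphi$ at $p$ is to add to $K$ the cone over $\Sigma$ and the simplicial mapping cylinder of $\varphi$. The latter consists of all faces of the sets
$$\{v_0,\dots,v_a\}\cup\{\varphi(v_a),\dots,\varphi(v_b)\},\qquad 0\le a\le b,$$
where $v_0<\dots<v_b$ is a simplex of $\Sigma$. All new vertices are labelled $p$. Moving the vertices of $\Sigma$ to their images, largest first, deformation retracts the cylinder onto $\varphi(\Sigma)$. Up to homotopy equivalence relative to $K$, a seal is therefore a $(j+1)$-cell attached along $\varphi$.

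**Lemma 2.2.** *Let $K^+$ be obtained from $K$ by sealing $j$-spheres. Within $K^+[p,i+O(1)]$, every map $S^q\to K^+[p,i]$ with $q\le j$ is homotopic to a map into $K$, and every $j$-cycle of $K^+[p,i]$ is homologous to a cycle of $K$. In particular, if $K$ is locally $(j-1)$-connected, so is $K^+$.*

*Proof.* Let $B=K[p,i+t+1]$, and let $B^+$ be its union with the seals made at landmarks within $\varepsilon_i$ of $p$. Then $K^+[p,i]\subseteq B^+\subseteq K^+[p,i+t+1]$. Up to homotopy relative to $B$, the complex $B^+$ is $B$ with $(j+1)$-cells attached. Apply cellular approximation. ∎

## 3 Structural properties of locally connected complexes

We use the Hurewicz theorem and simplicial approximation as presented in [12].

### 3.1 Results on homotopy

The first lemma is the usual induction over skeleta, as in [22].

**Lemma 3.1 (Extension).** *Let $Y$ be a finite regular cell complex of dimension $q=O(1)$, and $Y_0$ a subcomplex containing all its vertices. Let $f$ map $Y_0$ into $X$, or into a locally $(q-1)$-connected labelled complex. If $f(\sigma\cap Y_0)$ has small size for every closed cell $\sigma$, then $f$ extends to $Y$ so that every $f(\sigma)$ has small size.*

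*Proof.* Suppose $f$ has been extended to the proper faces of a cell $\sigma\not\subseteq Y_0$. The image of each face has small size and meets $f(\sigma\cap Y_0)$, so $f(\partial\sigma)$ has small size. By (C), or by local connectivity, it can be filled within small size. There are $q$ rounds. ∎

For any labelled complex $K$, send each vertex to a point of $X$ within $\varepsilon$ of its label, and extend. This gives
$$\text{a map $h:K\to X$ such that $h(y)$ is near each label of $y$.}\tag{2}$$

The next lemma is a form of the *eventual Hurewicz theorem* of controlled topology [10, 23].

**Lemma 3.2.** *Let $K$ be locally $(j-1)$-connected, with $j\ge2$.*

*(a) Every $j$-cycle $z$ of $K[p,i]$ is homologous in $K[p,i+O(1)]$ to the image of the fundamental cycle under a simplicial map from an iterated barycentric subdivision of $\partial\Delta^{j+1}$. If $\dim K\le j$, this image equals $z$.*

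*(b) A map $S^j\to K[p,i]$ that is null-homologous in $K[p,i]$ is null-homotopic in $K[p,i+O(1)]$.*

*Proof.* Let $B=K[p,i]$, and let $B'$ be its union with a cone over its $(j-1)$-skeleton. The complex $B'$ is $(j-1)$-connected, so $\pi_j(B')\cong H_j(B')$. By (1), the inclusion of $B$ in $K[p,i+O(1)]$ extends to $B'$. Both claims follow by composing with this extension, together with simplicial approximation for (a). ∎

Apply Lemma 2.1 with $s=12\varepsilon$, and replace each cluster by the set of points of $X$ at distance less than $6\varepsilon$ from it. This gives an open cover $\mathcal U$ of $X$ by sets of small diameter, in $m+1$ colours. Sets of the same colour are disjoint.

**Lemma 3.3.** *If a map $f:X\to X$ moves points by a small distance, then it is homotopic to the identity by a homotopy with small tracks.*

*Proof.* Choose closed sets $Y_0,\dots,Y_m$ covering $X$, with $Y_a$ inside the union of the sets of colour $a$. Let $I=[0,1]$, and put
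$$Z_a=(X\times\{0,1\})\cup\big((Y_0\cup\dots\cup Y_{a-1})\times I\big).$$
We construct a map $H$ on an open neighbourhood $O_a$ of $Z_a$, with $H(x,0)=x$, $H(x,1)=f(x)$, and $H(x,t)$ near $x$. For $a=0$, take $H(x,t)=x$ when $t<1/2$, and $H(x,t)=f(x)$ when $t>1/2$.

To pass to $a+1$, choose a continuous $\theta:X\times I\to I$ that is $0$ on an open neighbourhood $O'$ of $Z_a$, and $1$ on a neighbourhood of the complement of $O_a$. For $U\in\mathcal U$ of colour $a$, the set $U\cup H(O_a\cap(U\times I))$ has small diameter. By (C), it has a contraction $\Gamma_U$ to a point $x_U$, inside a set of small diameter. On $U\times I$, define the new map to be $\Gamma_U(H(z),\theta(z))$ for $z\in O_a$, and $x_U$ otherwise. This is continuous and agrees with $H$ on $O'$. The sets $U$ of colour $a$ are disjoint, so we get the required map on $O_{a+1}=O'\cup\bigcup_U(U\times I)$. Finally, $Z_{m+1}=X\times I$. ∎

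**Theorem 3.4.** *A locally $(m+2)$-connected labelled complex $K$ is an $\eta$-faithful reconstruction of $X$, with $\eta$ small.*

*Proof.* Take $h$ from (2). The nerve of $\mathcal U$ has dimension at most $m$. Send each of its vertices to a landmark of the corresponding cluster, and extend to a map into $K$ by Lemma 3.1. Composing with the map from $X$ to the nerve given by a partition of unity, we obtain $g:X\to K$ such that the labels of $g(x)$ are near $x$.

Lemma 3.3 applies to $hg$. For $gh$, consider the map $K\times\{0,1\}\to K$ given by the identity and by $gh$. It sends each $\sigma\times\{0,1\}$ to a set of small size. Since $\dim(K\times I)\le m+3$, Lemma 3.1 extends it to a homotopy with small tracks. ∎

### 3.2 Sealing the cycles of dimension at most $m$

Let $K_1$ be the graph on $L$ that joins landmarks at distance at most $11\varepsilon$. Given $K_j$ with $1\le j\le m$, we build $K_{j+1}$ using an index $t_j=O(1)$ specified in the proof below. For each $p\in L$:

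- if $j=1$, seal at $p$ the fundamental cycles of a spanning forest of $K_1[p,t_1]$;
- if $j\ge2$, compute a basis of the $j$-cycles of $K_j[p,t_j]$, represent each basis element by a sphere as in Lemma 3.2(a), and seal these spheres at $p$.

Each sphere is found by enumerating simplicial maps from successive subdivisions of $\partial\Delta^{j+1}$ into $K_j[p,t_j+O(1)]$. Clearly $\dim K_j\le j$.

**Theorem 3.5.** *For $1\le j\le m+1$, the complex $K_j$ is locally $(j-1)$-connected. In particular, all the above searches terminate.*

*Proof.* Consider two vertices of $K_1[p,i]$. By (C), points of $X$ within $\varepsilon$ of them are joined by a path of diameter at most $\varepsilon_{i+O(1)}$. Cut it into arcs of diameter at most $\varepsilon$, and replace the interior division points by landmarks within $5\varepsilon$. This gives an edge path in $K_1[p,i+O(1)]$, and proves the case $j=1$.

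Assume the statement for some $j\le m$. By Lemma 2.2, $K_{j+1}$ is locally $(j-1)$-connected. Moreover,
$$\text{a map $S^j\to K_j$ of size at most $\varepsilon_{t_j}$ contracts in $K_{j+1}$ within small size.}\tag{3}$$
Indeed, its image lies in some $K_j[p,t_j]$. For $j=1$, the sealed loops generate the fundamental group of each component of this graph. For $j\ge2$, the map becomes null-homologous in $K_{j+1}[p,t_j+O(1)]$, and Lemma 3.2(b) applies.

By Lemma 2.2, it remains to contract a map $\varphi:S^j\to K_j[p,i]$, for arbitrary $i$. Take $h:K_j\to X$ from (2). By (C), $h\varphi$ extends to a map $F:D^{j+1}\to X$ whose image has diameter at most $\varepsilon_{i+O(1)}$. Triangulate the ball so finely that $F$ sends each simplex to a set of diameter at most $\varepsilon$. Extend $\varphi$ to each interior vertex $v$ by choosing a landmark within $5\varepsilon$ of $F(v)$.

Wherever $\varphi(y)$ is now defined, its labels are near $F(y)$. Lemma 3.1 therefore extends $\varphi$ to the $j$-skeleton of the ball, with values in $K_j$, so that the boundary of every $(j+1)$-simplex has an image of size at most $\varepsilon_t$. The index $t=O(1)$ comes from the constants already established for $K_j$, and does not depend on $i$ or on $t_j$. We define $t_j=t$.

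By (3), $\varphi$ now extends over every $(j+1)$-simplex. All labels of the extension are near the image of $F$, so it takes values in $K_{j+1}[p,i+O(1)]$. ∎

## 4 The case of top-dimensional cycles

Put $k=m+1$. Sealing all local $k$-cycles of $K_k$ would turn the relations between them into new $(k+1)$-cycles. The following theorem lets us avoid this.

**Theorem 4.1.** *One can construct a labelled complex $K'$, obtained from $K_k$ by attaching copies of $\partial\Delta^{k+1}$ at landmarks, and a basis $(z_y)$ of its group of $k$-cycles, with these properties. Each $z_y$ lies in $K'[p_y,O(1)]$ for some landmark $p_y$. Every $k$-cycle of $K'[p,i]$ is a combination of those $z_y$ for which $|p\,p_y|\le\varepsilon_{i+O(1)}$.*

Each copy of $\partial\Delta^{k+1}$ meets $K_k$ in one landmark, which labels all its vertices. We first find a local projection onto the cycles, and then show that such a projection has a local basis after stabilization.

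### 4.1 A local projection onto the cycles

A *labelled module* over a ring $\Lambda$ is a free $\Lambda$-module with a finite basis labelled by landmarks. The *range* of a matrix between labelled modules is the largest distance between the row and column labels of a non-zero entry. Ranges are subadditive under composition. We label each simplex by the label of one of its vertices.

**Lemma 4.2.** *One can construct an idempotent $\Pi$ on $C_k(K_k)$, of small range, whose image is the group of $k$-cycles.*

*Proof.* Apply Lemma 2.1 with a small $s$ larger than the size of every simplex. Send each vertex to the cluster containing its label. This defines a simplicial map $a$ from $K_k$ onto a complex $N$. Distinct clusters met by one simplex have distinct colours, so $\dim N\le m$.

By Theorem 3.5 and (1), a reduced cycle of small size and dimension at most $m$ bounds a chain of small size. Such a chain is found by solving a linear system over $\mathbb Z$. By induction on dimension, we thus construct a chain map $b:C_*(N)\to C_*(K_k)$ that sends each cluster to one of its landmarks, and maps $H:C_q(K_k)\to C_{q+1}(K_k)$ of small range with
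$$\partial H+H\partial=1-ba\qquad(q\le m).$$
Explicitly, $b\sigma$ is a filling of $b\partial\sigma$, and $H\sigma$ is a filling of $\sigma-ba\sigma-H\partial\sigma$.

Put $\Pi=1-H\partial$ on $C_k(K_k)$. It fixes every cycle. For a $k$-simplex $\sigma$ we have $a\sigma=0$, and so $\partial\Pi\sigma=ba\partial\sigma=b\partial a\sigma=0$. ∎

### 4.2 Coordinates on the landmarks

Fix a partition from Lemma 2.1, at a scale $s$ chosen later. For a cluster $U$, a colour $a$, and landmarks $x,y$, put
$$f_U(x)=\max\{0,\ s/2-\operatorname{dist}(x,U)\},\qquad F_a=\max_{U\text{ of colour }a}f_U,$$
$$\rho(x,y)=\max_U|f_U(x)-f_U(y)|.$$
At each point, at most one $f_U$ of a given colour is non-zero. Each $F_a$ is $1$-Lipschitz for the pseudometric $\rho$, and
$$\rho(x,y)\le|xy|,\qquad \rho(x,y)<s/2\ \Longrightarrow\ |xy|\le(T+1)s.\tag{4}$$
For the implication, use the cluster containing $x$.

**Lemma 4.3.** *Suppose each of $F_0,\dots,F_m$ varies by at most $\delta$ on $S\subseteq L$. If two points are joined by a chain in $S$ with steps of $\rho$-length at most $\delta$, then their $\rho$-distance is at most $2\delta$.*

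*Proof.* Fix a colour $a$. If $F_a>\delta$ throughout $S$, then the cluster $U$ of that colour with $f_U>0$ cannot change along the chain. Thus $f_U=F_a$ varies by at most $\delta$, and the other functions of that colour vanish. Otherwise, all the $f_U$ of colour $a$ take values in $[0,2\delta]$ on $S$. ∎

### 4.3 Proof of Theorem 4.1

For idempotents $e,f$ on labelled modules, write $e\sim f$ if there are matrices $u,v$ with $vu=e$ and $uv=f$. The range of the relation is the larger of their ranges. This relation is transitive, by composing the matrices. It respects direct sums and ignores zero summands. Call $e$ *stably free* if $e\oplus1_E\sim1_G$ for labelled modules $E,G$.

If $f\oplus1_E\sim1_G$ and $e\oplus f\oplus1_{E'}\sim1_{G'}$, then
$$e\oplus1_G\oplus1_{E'}\ \sim\ 1_{G'}\oplus1_E.\tag{5}$$
So $e$ is stably free whenever $f$ and $e\oplus f$ are, with range bounded by a constant multiple of the ranges involved.

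We need one theorem from algebra: *every finitely generated projective module over $\mathbb Z[t_1^{\pm1},\dots,t_l^{\pm1}]$, $l\ge0$, is stably free* [3, Chapter XII]. Such modules are in fact free [25]. In the next lemma, ranges are measured with $\rho$.

**Lemma 4.4.** *For $0\le r\le m+1$ there is a constant $\kappa_r$, depending only on $r$, with the following property. Let $\Lambda$ be a Laurent polynomial ring over $\mathbb Z$ in finitely many variables, and let $\delta>0$. Suppose each of $F_r,\dots,F_m$ varies by at most $\delta$ on $S\subseteq L$. Then every idempotent $e$ of range at most $\delta$, on a $\Lambda$-module $M$ labelled in $S$, is stably free with range at most $\kappa_r\delta$. All new basis elements are labelled in $S$.*

*Proof.* Let $r=0$. Split $S$ into the classes of points joined by $\delta$-chains. The matrix $e$ is block diagonal for this splitting. The image of each block is projective, hence stably free, and the matrices $u,v$ can be found by enumeration. Label the new basis elements in the class of the block. Lemma 4.3 gives $\kappa_0=2$.

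Assume the lemma for $r$, and suppose only that $F_{r+1},\dots,F_m$ vary by at most $\delta$ on $S$. We cut along levels of $F_r$. Constants in $O(\delta)$ depend only on $r$.

*Step 1: idempotents on the walls.* Adjoin a variable $t$ and work over $\Lambda[t^{\pm1}]$. Put
$$\alpha=te+1-e,\qquad \alpha^{-1}=t^{-1}e+1-e.$$
Let $I_n=[10n\delta,10(n+1)\delta)$ and $J_n=[10n\delta-2\delta,10n\delta+2\delta]$. Let $\chi$ be the coordinate projection onto the basis elements whose $F_r$-value lies in an $I_n$ with $n$ even. Set $q=\alpha\chi\alpha^{-1}$, so that
$$q-\chi=(\alpha\chi-\chi\alpha)\alpha^{-1}.$$
A non-zero entry of this matrix has the $F_r$-values of its row and column in the same $J_n$. Let $M_n$ be spanned by the basis elements with $F_r$-value in $J_n$, and $M_\infty$ by the remaining ones. Then $q$ equals $\chi$ on $M_\infty$, and restricts to an idempotent $q_n$ of range at most $2\delta$ on each $M_n$.

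The induction hypothesis, with $4\delta$ in place of $\delta$, gives
$$q_n\oplus1_{E_n}\sim1_{G_n},\qquad(1-q_n)\oplus1_{E'_n}\sim1_{G'_n},$$
where all labels lie in $S\cap F_r^{-1}(J_n)$. The two matrices $u$ combine into an isomorphism
$$\beta_n:M_n\oplus E_n\oplus E'_n\to G_n\oplus G'_n,$$
whose inverse is given by the two matrices $v$. It conjugates $q_n\oplus1\oplus0$ to the projection onto $G_n$.

*Step 2: a factorization of $\alpha$.* Put
$$\widehat M=M\oplus\bigoplus_n(E_n\oplus E_n'),\qquad \widehat G=M_\infty\oplus\bigoplus_n(G_n\oplus G'_n).$$
Extend $\alpha$ by the identity to $\widehat M$. Let $\beta=1\oplus\bigoplus_n\beta_n:\widehat M\to\widehat G$, and let $\gamma=\beta\alpha$. These isomorphisms and their inverses have range $O(\delta)$.

Call a basis element *even* if it is fixed by $\chi$ or belongs to some $E_n$ or $G_n$, and *odd* otherwise. By construction, $\gamma$ preserves parity. It changes $F_r$ by at most $5\delta$. Each basis element has its $F_r$-value within $2\delta$ of a unique $I_n$ such that $n$ has the parity of that element. Thickened intervals of the same parity are at least $6\delta$ apart. Hence $\gamma$ is block diagonal, and $F_r$ varies by at most $14\delta$ on each block.

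Choose $l\ge0$ so that $\xi=t^l\gamma^{-1}$ has entries in $\Lambda[t]$. So does
$$\zeta=t^l\beta^{-1}=\alpha\xi.$$

*Step 3: removing the variable.* Regard $\widehat M[t]$ and $\widehat G[t]$ as $\Lambda$-modules, where $t^nx$ has the label of $x$. For $\omega\in\{\alpha,\xi,\zeta\}$, let $\omega^+$ be $\omega^{-1}$ followed by deletion of negative powers of $t$. This is a $\Lambda$-linear left inverse of $\omega$ on polynomial vectors. Therefore
$$e_\omega=1-\omega\omega^+$$
is an idempotent on $\widehat M[t]$, of range $O(\delta)$, with $e_\omega\omega=0$ and $\omega^+e_\omega=0$. It vanishes on $t^n\widehat M$ for large $n$, so it has finitely many non-zero entries. The same holds for the matrices $u,v$ below, and we discard all basis elements not involved in any of them.

Direct computation shows that $e_\alpha$ is $e$ on $t^0M$ and zero elsewhere. The idempotent $e_\xi$ has the block structure of $\gamma$. The idempotent $e_\zeta$ has that of $\beta$, and is a coordinate projection on $M_\infty[t]$. By the induction hypothesis applied to the blocks, $e_\xi$ and $e_\zeta$ are stably free with range $O(\delta)$.

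Now set
$$u=\begin{pmatrix}e_\alpha\\ e_\xi\alpha^+\end{pmatrix},\qquad v=e_\zeta\begin{pmatrix}e_\alpha&\alpha e_\xi\end{pmatrix}.$$
Since $e_\alpha+\alpha e_\xi\alpha^+=1-\zeta\xi^+\alpha^+$, we have $vu=e_\zeta$. Since $u\zeta=0$, we have $ue_\zeta=u$, and thus $uv=e_\alpha\oplus e_\xi$. So $e\oplus e_\xi\sim e_\zeta$ with range $O(\delta)$. By (5), $e$ is stably free with range $O(\delta)$. ∎

*Proof of Theorem 4.1.* Let $\delta\ge\varepsilon$ be a small bound on the range of $\Pi$. Apply Lemma 4.4 with $r=m+1$, $S=L$ and $\Lambda=\mathbb Z$. All $\rho$-ranges in the recursion, and the $\rho$-diameters of its base blocks, are at most $\kappa\delta$, where $\kappa\ge2$ depends only on $m$. Take $s=3\kappa\delta$. By (4), all these ranges and diameters are small in the original metric.

We obtain matrices $u:C_k(K_k)\oplus E\to G$ and $v:G\to C_k(K_k)\oplus E$ of small range, with $uv=1$ and $vu=\Pi\oplus1_E$. Form $K'$ by attaching one copy of $\partial\Delta^{k+1}$ at the label of each basis element of $E$. The group of $k$-cycles of $K'$ is then the image of $\Pi\oplus1_E$, and $v$ maps $G$ isomorphically onto it. For a basis element $y$ of $G$, let $p_y$ be its label and put $z_y=v(y)$. The first property holds because $v$ has small range. The second holds because $z=v(uz)$ for every cycle $z$, and $u$ has small range. ∎

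## 5 Application to reconstruction

### 5.1 The algorithm

> **Input:** the distances between the points of $W$, the integers $A,m$, and the scales $\varepsilon_0,\dots,\varepsilon_\tau$.
>
> 1. Select the landmarks $L$ greedily, and build the graph $K_1$.
> 2. For $j=1,\dots,m$, seal the local $j$-cycles of $K_j$ to obtain $K_{j+1}$ (Section 3.2).
> 3. Compute the projection $\Pi$ (Lemma 4.2).
> 4. Compute $K'$ and the basis $(z_y)$ (Theorem 4.1).
> 5. Represent each $z_y$ by a sphere in $K'[p_y,O(1)]$, and seal it at $p_y$.
>
> **Output:** the resulting labelled complex $K$.

A map from a sphere of dimension at most $m$ can be pushed off the attached $(m+1)$-spheres. Hence $K'$ is locally $m$-connected, and Lemma 3.2(a) guarantees that the searches in Step 5 succeed.

### 5.2 Guarantees on the output

**Theorem 5.1.** *For all $A,m$ there is an integer $\tau=\tau(A,m)$ such that, under conditions (P) and (C), the algorithm terminates and outputs an $\varepsilon_\tau$-faithful reconstruction $K$ of $X$, of dimension at most $m+2$. In particular, $K$ is homotopy equivalent to $X$.*

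*If $X,W\subset\mathbb R^d$ with $d\ge2m+5$, then $K$ can be embedded in $\mathbb R^d$, linearly on each simplex, so that the homotopy equivalences $g$ and $h$ move points by at most $\varepsilon_\tau$.*

*Proof.* By Lemma 2.2, $K$ is locally $m$-connected. By the same lemma, an $(m+1)$-cycle of $K[p,i]$ is homologous in $K[p,i+O(1)]$ to a cycle of $K'$. By Theorem 4.1, the latter is a combination of cycles $z_y$ that are sealed in $K[p,i+O(1)]$, so it bounds there. Lemma 3.2(b) shows that $K$ is locally $(m+1)$-connected.

Next, $H_{m+2}(K,K')$ is free on the seals of Step 5. Its boundary map to $H_{m+1}(K')$ is injective, because the $z_y$ form a basis. Since $\dim K'\le m+1$, we get $H_{m+2}(K)=0$. Thus $K$ has no non-zero $(m+2)$-cycle, and neither has any subcomplex. By Lemma 3.2(b) again, $K$ is locally $(m+2)$-connected. Theorem 3.4 gives the first assertion.

For the embedding, place the vertices one by one within $\varepsilon$ of their labels. Two simplices can meet only if their labels are near each other, and together they have at most $2m+6$ vertices. It therefore suffices that each new vertex avoid the affine hull of every set of at most $2m+5$ earlier vertices with nearby labels. Such a hull contains at most $2m+5$ points of a moment curve in the first $2m+5$ coordinates. Trying points on a short arc of such a curve through the label gives a valid position. Every point of the embedded complex is near its labels, which bounds the displacements. ∎

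When $d<2m+5$, the same argument embeds $K$ in $\mathbb R^{2m+5}\supset\mathbb R^d$.

### 5.3 Running time of the algorithm

We count an arithmetic operation or comparison on distances as one step.

**Theorem 5.2.** *Assume (P) and (C), and let $n=|W|$ and $\Delta\ge\varepsilon_\tau/\varepsilon$. There is a constant $c=c(A,m,\Delta)$ such that the algorithm takes at most $c\,n|L|\le c\,n^2$ steps. The output has at most $c|L|$ simplices, and each vertex belongs to at most $c$ of them. The embedding takes at most $c\,d\,n|L|$ further steps.*

*Proof.* Here *bounded* means bounded in terms of $A,m,\Delta$. The landmarks are computed in $O(n|L|)$ steps. The lists of nearby landmarks, the partitions of Lemma 2.1 and the functions $f_U$ take a bounded multiple of $|L|^2$ steps. By (P), each landmark is near a bounded number of others.

The rest of the algorithm is a bounded number of rounds, since the recursion of Lemma 4.4 has depth $m+1$. We claim that, after each round, every landmark labels a bounded number of vertices and basis elements, and all matrix entries belong to a finite set depending only on $A,m,\Delta$.

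Assume this before a round. The exponents $l$ and the degrees retained in Step 3 of Lemma 4.4 are then bounded. Each landmark belongs to a bounded number of the sets $S$ in the recursion. So the round consists of a bounded number of tasks per landmark. A task is one of the following: computing a local cycle basis or spanning forest, finding and sealing a sphere, solving a local linear system, treating a base block of Lemma 4.4, or forming an entry of a matrix.

All simplices, ranges and base blocks are small. After renumbering its vertices or basis elements, the input of a task therefore belongs to a finite set depending only on $A,m,\Delta$. We have shown that the task terminates on every such input that arises under (P) and (C). Taking the maximum over these finitely many inputs bounds its running time and its output. This proves the claim, and the bounds on time and size.

In the embedding, each vertex must avoid a bounded number of affine subspaces, so it needs a bounded number of trials. ∎

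### 5.4 Which shapes can be reconstructed

Taking $\varepsilon_i=\lambda^i\varepsilon$ gives the statement announced in the introduction.

**Corollary 5.3.** *Suppose that (P) holds at scales between $\varepsilon$ and $r$. Suppose also that, for $\varepsilon\le s\le r$, every subset of $X$ of diameter at most $s$ contracts in a subset of diameter at most $\lambda s$, where $\lambda\ge2$. If $\varepsilon\le r\lambda^{-\tau}$, then a $\lambda^\tau\varepsilon$-faithful reconstruction of linear size is computed in time $c(A,m,\lambda)\,n^2$.*

In $\mathbb R^d$, the contraction hypothesis holds whenever the $s$-offset of $X$ retracts onto $X$ with displacement $O(s)$. Indeed, the convex hull of a subset of diameter $s$ lies in that offset. Condition (P) always holds in $\mathbb R^d$ with $m=d$ and $A=3^d$, and this leads to a complete answer. Its necessity part is classical in the theory of retracts [14].

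**Corollary 5.4.** *A compact set $X\subset\mathbb R^d$ has $\eta$-faithful reconstructions for all $\eta>0$ if and only if it is locally contractible. In that case, for each $\eta$ there are scales with which the algorithm computes one from every sample at Hausdorff distance at most $\varepsilon_0$ from $X$.*

*Proof.* Suppose $X$ is locally contractible. By compactness, for every $\eta'>0$ all subsets of sufficiently small diameter contract in subsets of diameter at most $\eta'$. Choose the scales downwards from $\varepsilon_\tau=\eta$, and apply Theorem 5.1.

Conversely, take an $\eta$-faithful reconstruction and a point $x\in X$. Some neighbourhood $V$ of $x$, of diameter at most $\eta$, is mapped by $g$ into the open star of a vertex. This star is contractible, and its image under $h$ has diameter at most $2\eta$. The inclusion of $V$ is homotopic to $hg|_V$ with tracks of diameter at most $\eta$. So $V$ contracts within distance $4\eta$ of $x$. ∎

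**Example.** In the plane, take the segment $[0,1]\times\{0\}$. For $j\ge1$, put $r_j=2^{-j}/10$, and add the circle of radius $r_j$ centred at $(2^{-j},2r_j)$. Join its lowest point vertically to the segment, and remove an open arc of angle $10^{-3}$ at its top. The resulting set $X$ is bi-Lipschitz equivalent to a compact metric tree. It is contractible, and Corollary 5.3 applies with $m=1$.

The midpoints of the gaps are critical points of the distance to $X$, so its weak feature size and all its μ-reaches vanish. Moreover, let $10\varepsilon\le\alpha\le10^{-4}$, and choose $j$ with $\alpha/4\le10^{-3}r_j\le\alpha/2$. The Rips complex of $W$ at scale $\alpha$ contains a loop that winds once around the centre of the $j$-th circle. Since $r_j\ge250\alpha$, the linear map from the Rips complex at scale $100\alpha$ to the plane avoids this centre. The loop therefore represents a spurious homology class that persists from $\alpha$ to $100\alpha$. Throughout this range of scales, neither a single Rips complex nor the nested pair of [8] has the homology of $X$.

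## 6 Conclusion

A locally contractible shape of bounded intrinsic dimension can be reconstructed from a sample as one complex, of linear size, that is close to it geometrically and has its homotopy type. No convexity is needed, and local contractibility is necessary for reconstruction to arbitrary accuracy.

We leave two questions open. The first is to bound the constant $c$ explicitly. This would require bounds on the spheres of Lemma 3.2, and hence on the areas of the disks that fill local loops. Effective versions of the Hurewicz theorem [9] may help when the contractions are Lipschitz. The second is to keep the output in $\mathbb R^d$ when $d<2m+5$. Existing results on embedded reconstruction by shadows of Rips complexes [19] suggest that this is delicate even for graphs.
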